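# Saturation numbers of generalized wheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Hu, Ji and Cui determined the saturation number of the wheel $W_4=K_1\vee C_4$. We determine $\operatorname{sat}(n,K_s\vee C_4)$ for every $s\ge2$ and every $n\ge s+4$, and find all extremal graphs when $n\ge 2s+4$. For all $s\ge1$, $k\ge5$ and large $n$, we prove that the extremal graphs for $K_s\vee C_k$ are exactly the joins of $K_s$ with the extremal graphs for $C_k$. This settles the remaining wheels $W_5,W_6,W_7$ in the saturation part of a conjecture of Qiu, He, Lu and Xu.

## 1. Introduction

A graph is *$H$-saturated* if it contains no copy of $H$, but adding any missing edge creates one. The minimum number of edges in such a graph on $n$ vertices is $\operatorname{sat}(n,H)$, and $\operatorname{Sat}(n,H)$ is the set of graphs attaining it. We study the generalized wheels $K_s\vee C_k$, where $\vee$ denotes the join, and write $W_k=K_1\vee C_k$.

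Joining $K_s$ to a $C_k$-saturated graph gives the standard bound
$$\operatorname{sat}(n,K_s\vee C_k)\le \binom s2+s(n-s)+\operatorname{sat}(n-s,C_k).\tag{1}$$

### Previous results

For $k=3$, equality in (1) follows from the theorem of Erdős, Hajnal and Moon [4]. For longer cycles the following is known.

* Song, Hu, Ji and Cui [12] proved that $\operatorname{sat}(n,W_4)=\lfloor(5n-10)/2\rfloor$ for $n\ge6$, and found the extremal graphs. This is equality in (1) for $(s,k)=(1,4)$.
* Qiu, He, Lu and Xu [11] proved equality for $s=1$, $k\ge8$ and $n\ge56k^3$. They conjectured [11, Conjecture 4.1] that for $s=1$ and large $n$ equality holds for all $k\ge4$, and that for $k\ge6$ every extremal graph has a universal vertex. They speculated that the latter statement fails for $k=5$.
* He, Lu, Qiu and Xu [7] asked for which pairs $(s,F)$ the analogue of (1) for $K_s\vee F$ is an equality for all large $n$. They proved equality when $F$ has no isolated vertex, each edge of $F$ lies in a $K_t$, and $\operatorname{sat}(n,F)<(t-1)n-\binom t2-2$ for large $n$. No cycle of length at least four satisfies this condition.
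* The graph $K_s\vee C_4$ is complete multipartite. A theorem of Mohammadian, Poursoltani and Tayfeh-Rezaie [9], sharpening [2], therefore gives $\operatorname{sat}(n,K_s\vee C_4)=(s+\frac32)n+O_s(1)$.

The graph $K_s\vee C_4$ is also $K_{s+4}$ minus two disjoint edges. Faudree and Gould [5] obtained exact results for a series of graphs $K_t-E(L)$ with $|V(L)|\le4$. I have not had access to the full text of [5], but the later papers [7, 11] credit even the case $s=1$ to [12].

### New results

For $r\ge3$ and nonnegative integers $n_1,\dots,n_{r+1}$, define $G(n_1,\dots,n_{r+1})$ as follows. Take a clique $\{c_1,\dots,c_{r+1},u\}$ and disjoint sets $X_1,\dots,X_{r+1}$ of new vertices with $|X_t|=n_t$. Join every vertex of $X_t$ to all of $c_1,\dots,c_{r+1}$ except $c_t$. Finally, place a matching with $\lfloor n_t/2\rfloor$ edges in $X_t$.

**Theorem 1.** *Let $s\ge2$ and $r=s+1$. For every $n\ge r+4$,*
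$$\operatorname{sat}(n,K_s\vee C_4)=rn-\binom{r+1}2+\max\Big\{1,\Big\lfloor \frac n2\Big\rfloor-r\Big\}.$$
*For $n\ge2r+2$ the extremal graphs are exactly:*

1. *the graphs $G(n_1,\dots,n_{r+1})$ with $\sum n_t=n-r-2$ and at most one $n_t$ even;*
2. *if $s=2$ and $n$ is even, also the graphs $K_2\vee F$ with $F\in\operatorname{Sat}(n-2,C_4)$.*

At $s=1$ the formula becomes that of [12]. The remaining order $n=r+3$ is immediate: the missing edges of a saturated graph form a two-edge path or a three-edge matching, so the value is $\binom n2-3$.

**Theorem 2.** *For every $s\ge1$ there is $n_0(s)$ such that, for all $k\ge5$ and $n\ge\max\{n_0(s),2k^2\}$, equality holds in (1) and*
$$\operatorname{Sat}(n,K_s\vee C_k)=\{K_s\vee F: F\in\operatorname{Sat}(n-s,C_k)\}.$$
*In particular, $\operatorname{sat}(n,W_5)=\lceil(17n-27)/7\rceil$ for large $n$.*

With [12], this proves the conjecture of [11] as stated above, and it refutes the speculation about $W_5$ for large $n$. It also lowers the threshold of [11] from cubic to quadratic in $k$. The conjecture in [11] has a semi-saturation version, which we do not address.

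For $k=4$ and $n\ge 2s+4$, Theorem 1 shows that the right side of (1) exceeds the left side by $\lfloor(s-1)/2\rfloor$ for even $n$, and by $\lfloor s/2\rfloor$ for odd $n$. So the question of [7] is answered for all cycles.

**Corollary 3.** *Let $s\ge1$ and $k\ge3$. Equality holds in (1) for all large $n$ if and only if $k\neq4$ or $s=1$.*

## 2. Preliminaries

We use these results on cycles.

* $\operatorname{sat}(n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$, and the extremal graphs are known [10, 13].
* $\operatorname{sat}(n,C_5)=\lceil10(n-1)/7\rceil$ for $n\ge21$ [3].
* $\operatorname{sat}(n,C_6)=4n/3+O(1)$ [8].
* $\operatorname{sat}(n,C_k)<(1+\frac1{k-4})n+\binom{k-4}2$ for $k\ge7$ and $n\ge2k-5$ [6].

A vertex is *complete* to a set if it is adjacent to every vertex of the set. It is *universal* if it is adjacent to all other vertices.

Let $H=K_s\vee C_k$ with $k\ge4$. Call the vertices of $K_s$ *hubs* and the cycle the *rim*. Rim vertices have degree $s+2$ and hubs have degree $s+k-1$. A rim edge lies in exactly $s$ triangles, whose third vertices are the hubs. Every other edge lies in at least $s+1$ triangles. Hence an $H$-saturated graph on at least $s+k$ vertices has the following properties.

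**(P1)** Its minimum degree is at least $s+1$.

**(P2)** Nonadjacent vertices $x,y$ have at least $s$ common neighbours. If they have exactly $s$, then in any copy of $H$ created by $xy$, the edge $xy$ is a rim edge and the common neighbours are the hubs.

**(P3)** No two vertices of degree $s+1$ have the same neighbourhood. Otherwise, joining them would create a copy of $H$ with a rim edge in $s+1$ triangles.

For $s=1$, (P3) appears in [11]. We also need the following standard fact.

**Lemma 4.** *$K_s\vee F$ is $(K_s\vee C_k)$-saturated if and only if $F$ is $C_k$-saturated.*

*Proof.* For $t\ge1$, deleting a vertex from $K_t\vee C_k$ leaves a graph containing $K_{t-1}\vee C_k$, since a hub can replace a rim vertex. Thus $K_s\vee F'$ contains $K_s\vee C_k$ if and only if $F'$ contains $C_k$. Apply this to $F$ and to each $F+e$. ∎

## 3. Proof of Theorem 1

Throughout this section $r\ge3$ and $H=K_{r-1}\vee C_4$. A set of $r+3$ vertices spans a copy of $H$ exactly when its nonedges form a matching of size at most two. Put
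$$\nu(G)=e(G)-r|V(G)|+\binom{r+1}2 .$$

### 3.1 The construction

Let $G=G(n_1,\dots,n_{r+1})$ and $C=\{c_1,\dots,c_{r+1}\}$. A copy of $H$ in $G$ would contain some $y\in X_t$. Vertices of $X_t$ have degree at most $r+1=\delta(H)$. So $y$ has a matching partner $y'$, and the copy uses all edges at $y$ and $y'$. Then $yy'$ is a rim edge in $r$ triangles, which is impossible. Thus $G$ is $H$-free.

Every nonedge has an end $y$ in some $X_t$. Adding it creates $H$ on the following set:

* for $yu$ or $yc_t$, on $C\cup\{u,y\}$;
* for $yz$ with $z\in X_{t'}$ and $t'\ne t$, on $C\cup\{y,z\}$;
* for $yz$ with $z\in X_t$, on $(C\setminus\{c_t\})\cup\{y,z,y'\}$, where $y'$ is the matching partner of $y$ or of $z$.

So $G$ is $H$-saturated. If it has $n$ vertices and exactly $L$ of the $n_t$ are odd, then
$$\nu(G)=1+\sum_t\lfloor n_t/2\rfloor=\frac{n-r-L}{2}.\tag{2}$$
For $n\le2r+1$, taking all $n_t\le1$ gives $\nu=1$. For $n\ge2r+2$, taking $L\in\{r,r+1\}$ according to parity gives $\nu=\lfloor n/2\rfloor-r$. This proves the upper bound.

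### 3.2 Counting from a vertex of minimum degree

Now let $G$ be any $H$-saturated graph on $n\ge r+4$ vertices, and write $\nu=\nu(G)$.

For nonadjacent $x,y$ there is a *witness*: a set $T\ni x,y$ of $r+3$ vertices whose nonedges other than $xy$ form a matching of size at most two. Put $S=T\cap N(x)$. Since $x$ has at most one non-neighbour in $T$ besides $y$, there are three types of witness.

* **Type I.** $T=S\cup\{x,y,w\}$, where $w\notin N[x]$ is complete to $S\cup\{y\}$. The set $S$ is an $r$-clique, and $y$ has at least $r-1$ neighbours in $S$.
* **Type II.** $T$ and $w$ are as in Type I, but $S$ has exactly one nonedge, and $y$ is complete to $S$.
* **Type III.** $T=S\cup\{x,y\}$ with $|S|=r+1$, and the nonedges of $S\cup\{y\}$ form a matching of size at most two.

In particular:

**(P4)** The neighbourhood of a non-universal vertex contains an $r$-set with at most one nonedge.

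Fix a vertex $x$ of minimum degree $\delta=r+j$. Put $Y=V(G)\setminus N[x]$ and $p=|Y|=n-r-j-1\ge1$. For each $y\in Y$ fix a witness for $xy$, with set $S_y$ and, in Types I and II, extra vertex $w_y\in Y$. The *type of $y$* is the type of this witness. Define
$$A=\bigcup_{y\in Y}S_y,\qquad B=N(x)\setminus A,\qquad |A|=r+i,\qquad |B|=b,$$
so that $j=i+b$. Let $m$ be the number of nonedges in $A$.

For $y\in Y$, let $a(y)=|N(y)\cap A|$ and let $d'(y)$ be the degree of $y$ in $G-B$. Then $d'(y)\ge r+i$, and equality forces $y$ to be complete to $B$. Also $a(y)\ge r-1$.

Call $y$ *light* if $a(y)=r-1$, and *heavy* otherwise. Every $w_y$ is heavy. A light vertex $y$ has Type I, and its neighbours in $A$ lie in the $r$-clique $S_y$. In this case call $w_y$ the *parent* of $y$, and $y$ a *child* of $w_y$. Parents generalize the "shadows" of [12].

Set
$$\Omega=\sum_{y\in Y}\big(a(y)+d'(y)-2r\big),\qquad \beta=\sum_{v\in B}\big(d(v)-\delta\big)\ge0 .$$
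We have $e(G-B)=\binom{r+i+1}2-m+\frac12\sum_{y}(a(y)+d'(y))$, and at least $b\delta+\beta-\binom b2$ edges meet $B$. Hence
$$2\nu\ge i(i+1)-2m+\Omega+b(b+1+2i)+2\beta.\tag{3}$$
Writing $\theta=2\nu-(n-2r+1)$, this is equivalent to
$$\theta\ge r-2+j^2-2m+(\Omega-p)+2\beta.\tag{4}$$

Moving one unit from each parent to each of its children gives $\Omega=\sum_{y\in Y}\omega(y)$, with nonnegative *weights*
$$\omega(y)=\begin{cases}d'(y)-r,& y\text{ light},\\ 2(a(y)-r)+\#\{\text{neighbours of }y\text{ in }Y\text{ other than its children}\},& y\text{ heavy}.\end{cases}$$
A heavy vertex $y$ of Type I or II has positive weight, because it is adjacent to the heavy vertex $w_y$.

### 3.3 Minimum degree $r$

**Proposition 5.** *If $\delta=r$, then $2\nu\ge\max\{2,n-2r-1\}$. If moreover $2\nu\le n-2r$, then $G$ is one of the graphs listed in Theorem 1.*

*Proof.* Here $A=N(x)$, $m\le1$, and Type III does not occur. The heavy vertices are complete to $A$, and each has a heavy neighbour. They span no three-vertex path, as such a path together with $A$ would span $H$. So they induce a nonempty perfect matching.

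If $m=1$, all vertices of $Y$ are heavy. Adding the missing edge of $A$ then gives the join of $K_r$ with a graph of maximum degree one. This is a subgraph of some $G(n_1,0,\dots,0)$ and so is $H$-free, a contradiction. Hence $m=0$.

Let $L$ be the number of vertices of degree $r$. Vertices of $A$ and heavy vertices have degree greater than $r$. So exactly $L-1$ vertices of $Y$ have weight zero, namely the light vertices of degree $r$. By (3),
$$2\nu\ge\Omega\ge\max\{2,n-r-L\}.\tag{5}$$

If $y\neq x$ has degree $r$, then $N(x)\cup N(y)=A\cup\{w_y\}$ is an $(r+1)$-clique. Since $x$ was arbitrary, any two vertices of degree $r$ are nonadjacent, and their neighbourhoods have an $(r+1)$-clique as union.

A family of $r$-sets that pairwise meet in $r-1$ elements either lies in one $(r+1)$-set or has a common $(r-1)$-subset. Indeed, let two members have intersection $K$ and union $C$. Every member contains $K$ or lies in $C$, and a member with only the first property meets a member with only the second in $r-2$ elements.

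Apply this to the $L$ neighbourhoods. In the first alternative, $L\le r+1$. In the second, their union is a clique of order $r-1+L$, so $L\le3$. Thus $L\le r+1$ always, and (5) gives the inequality.

Now suppose $2\nu\le n-2r$. By (5), $L\ge r\ge3$.

*First alternative: the neighbourhoods lie in an $(r+1)$-clique $C=\{c_1,\dots,c_{r+1}\}$.* The vertex of $C\setminus N(x)$ is heavy. Its heavy neighbour $u$ is complete to $C$. Let $y\notin C\cup\{u\}$. As $G$ is $H$-free, $y$ has at most $r$ neighbours in $C\cup\{u\}$.

Since $L\ge3$, any two vertices of $C$ lie in the neighbourhood of some vertex of degree $r$. By (P2), $y$ cannot miss both. So the neighbourhood of $y$ in $C\cup\{u\}$ is $C\setminus\{c_t\}$ for some $t$, and we put $y$ in $X_t$.

An edge between different sets $X_t$, or a three-vertex path in one of them, would give a copy of $H$. Hence $G$ is a spanning subgraph of $G(|X_1|,\dots,|X_{r+1}|)$, and by saturation they are equal. By (2), at most one $|X_t|$ is even.

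*Second alternative: $r=L=3$, and the neighbourhoods are $K\cup\{z_t\}$ for $t=1,2,3$, with $|K|=2$.* Then $K\cup\{z_1,z_2,z_3\}$ is a $5$-clique. Every other vertex has at most three neighbours in it, and by (P2) at least two in each $K\cup\{z_t\}$. So it is complete to $K$, and $G=K_2\vee F$.

By (5), $2\nu=n-6$. Thus $n$ is even and $e(F)=(3n-12)/2=\operatorname{sat}(n-2,C_4)$. Lemma 4 gives $F\in\operatorname{Sat}(n-2,C_4)$. ∎

### 3.4 Nonedges in $A$

Put
$$E_1=\sum_{y\in Y}(a(y)-r+1),\qquad E_2=\sum_{y\in Y}(d'(y)-r-i),\qquad E=E_1+E_2.$$
All summands are nonnegative, and
$$\Omega=p(i-1)+E.\tag{6}$$
For $v\in A$, let $\bar d(v)$ be the number of nonedges of $A$ at $v$. Since $d(v)\ge d(x)$,
$$|N(v)\cap Y|\ge\bar d(v).\tag{7}$$

We choose an $r$-set $Q\subseteq A$ with $\varepsilon\le1$ nonedges, and a vertex $w\in Y$ complete to $Q$, as follows.

* If some $y$ has Type I, take $Q=S_y$ and $w=w_y$. Then $\varepsilon=0$.
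* Otherwise take any $w\in Y$ and choose $Q\subseteq S_w$. In Type II take $Q=S_w$. In Type III delete the non-neighbour of $w$ in $S_w$ if there is one, and otherwise delete a vertex meeting as many nonedges of $S_w$ as possible.

Always $E_1\ge1$. If $\varepsilon=1$, there are no light vertices, so $E_1\ge p$.

Each $v\in A$ lies in some $S_y$, where it has at most one non-neighbour. Hence $\bar d(v)\le i+1$. Call $v$ *bad* if $\bar d(v)=i+1$, and let $h$ be the number of bad vertices in $A\setminus Q$.

**Lemma 6.** *A bad vertex lies in some $S_y$ of Type II and has at least $i+1$ heavy neighbours. Moreover,*
$$m\le\varepsilon+i^2+\min\{h,1\},$$
*and if $h\ge1$ then $E_1\ge i+2$.*

*Proof.* Let $v\in S_y$ be bad. Then $y$ has Type II, $v$ is an end of the nonedge of $S_y$, and $v$ has no neighbour in $A\setminus S_y$. So every neighbour of $v$ in $A$ lies in $S_y$ and has no non-neighbour there. Such a neighbour is not bad. Thus bad vertices are pairwise nonadjacent.

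Summing $\bar d$ over the $i$ vertices of $A\setminus Q$ now gives $m\le\varepsilon+i^2+h-\binom h2$, which implies the stated bound.

A bad vertex $v$ lies in no $r$-clique of $A$, so it has no light neighbour. By (7) it has at least $i+1$ heavy neighbours. If $v\notin Q$, then either $w$ is a further heavy vertex or $a(w)\ge r+1$. In both cases $E_1\ge i+2$. ∎

### 3.5 Minimum degree greater than $r$

**Proposition 7.** *If $\delta>r$, then $\nu>0$ and $\theta\ge0$.*

*Proof.* The conclusion depends only on $G$. So, once a case is settled, we may assume that it occurs for no choice of $x$ and of the witnesses.

**Case 1: $i=0$.** Here $b=j\ge1$, $m\le1$, and Type III does not occur. There are at least two heavy vertices, and all heavy vertices have positive weight. So $\Omega\ge2$, and (3) gives $\nu>0$.

If $m=1$, there are no light vertices. Then $\Omega\ge p$, and (4) gives $\theta\ge r-3\ge0$.

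If $m=0$, let $Z$ be the set of vertices of weight zero. Each is light, has $d'=r$, and has its parent as its only neighbour in $Y$. So $Z\cup\{x\}$ is independent and complete to $B$.

Take $v\in B$. Its neighbourhood contains an $r$-set with at most one nonedge, by (P4), or by taking $A$ if $v$ is universal. This set has a vertex outside $Z\cup\{x\}$, because $r\ge3$. Therefore $|Z|\le d(v)-2\le r+j+\beta-2$. Since $\Omega\ge p-|Z|$, (4) gives $\theta\ge j^2-j\ge0$.

**Case 2: $i=1$.** By Lemma 6, $m\le3$. Light vertices have positive weight.

Suppose $\omega(y)=0$. Then $a(y)=r$ and $y$ has Type III, so the nonedges of $A\cup\{y\}$ form a matching. Hence every nonedge of $A$ lies inside $N(y)$. As $d'(y)\ge r+1$, the vertex $y$ has a neighbour in $Y$, which must be a child of $y$. So $N(y)\cap A$ is a clique, and $m=0$.

Thus, when $m\ge1$, all weights are positive and $\sigma:=\Omega-p\ge0$.

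When $m=3$, the set $A$ contains no $r$-clique, because $\bar d\le2$. Type III is also impossible. So in that situation:

$(*)$ All vertices of $Y$ have Type II, and there are $y_1,y_2$ with $S_{y_1}\ne S_{y_2}$. A vertex in both pairs $\{y_1,w_{y_1}\}$ and $\{y_2,w_{y_2}\}$ is complete to $A$.

*Case 2a: $m\ge1$ and $b\ge1$.* By (3), $2\nu\ge 2-6+p+4>0$. By (4), $\theta<0$ is possible only if $r=3$, $b=1$, $m=3$ and $\sigma=\beta=0$.

In that event every $y\in Y$ has $a(y)=r$ and exactly one neighbour in $Y$. So $Y$ is complete to the unique vertex $v\in B$, and $p\ge4$ by $(*)$. As $d(v)=5$, we get $N(v)=Y\cup\{x\}$. This set induces a graph of maximum degree one, contradicting (P4).

*Case 2b: $m\ge1$ and $b=0$.* Now $\delta=r+1$, and by (3) and (4) it suffices to prove $\sigma\ge2m-2$. This holds for $m=1$. So we may assume that no vertex of degree $r+1$ has exactly one nonedge in its neighbourhood.

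Let $y$ have Type II, and write $\{y,w_y\}=\{z,z'\}$ in either order. If $a(z)=r+1$, then $\omega(z)\ge3$. If $a(z)=r$, then $N(z)\cap A=S_y$ is not a clique, so $z$ has no children and $\omega(z)=d(z)-r$. Our assumption excludes $N(z)=S_y\cup\{z'\}$, so $\omega(z)\ge2$.

By $(*)$, this gives $\sigma\ge4$ when $m=3$. It also gives $\sigma\ge2$ when $m=2$ and Type II occurs.

Finally let $m=2$ with no vertex of Type II. Not all vertices have Type I, since two different $r$-cliques in $A$ would give $m\le1$. So Type III occurs, and the two nonedges are disjoint. Then $A$ has no $r$-clique, so every $y\in Y$ has Type III and is complete to $A$. Hence $\sigma\ge p=n-r-2\ge2$.

*Case 2c: $m=0$.* By (3), $\nu>0$. Partition $Y$ into *families*, each consisting of a heavy vertex and its children. Call a family *deficient* if its total weight is less than its size.

In a deficient family the heavy vertex has weight zero, there is at least one child, and all children have weight one, that is, $d'=r+1$. If there are $\ell$ deficient families, then $\Omega\ge p-\ell$, so
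$$\theta\ge r-2+j^2-\ell+2\beta.$$

If $b\ge1$, a vertex $v\in B$ is adjacent to $x$ and to all children in deficient families. Thus $\ell\le r+j+\beta-1$, and $\theta\ge j^2-j-1>0$.

If $b=0$, by Cases 1 and 2b we may assume that the neighbourhood of every vertex of degree $r+1$ is a clique. Let $z$ be a child in a deficient family with parent $y$. The second neighbour of $z$ in $Y$ is adjacent to $y$, so it is a child of $y$ because $\omega(y)=0$. Thus no edge of $G[Y]$ leaves a deficient family.

Children $z,\tilde z$ in different deficient families would be nonadjacent and have at most $r-1$ common neighbours. By (P2), a copy of $H$ in $G+z\tilde z$ would have hub set $N(z)\cap A=N(\tilde z)\cap A$. The rim edge opposite $z\tilde z$ would then join the two families, which is impossible. So $\ell\le1$ and $\theta>0$.

**Case 3: $i\ge2$.** If $p\ge i+1$, then
$$2m-E\le\begin{cases}2i^2,&i=2,\\ 2i^2-1,&i\ge3.\end{cases}\tag{8}$$
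For $h=0$ this follows from Lemma 6 and $E\ge2\varepsilon+1$. For $h\ge1$, Lemma 6 gives $2m-E\le2i^2+4-(i+2)$.

We first show that $\nu>0$. If $p\ge i+1$, then (3), (6) and (8) give $2\nu\ge i-1>0$. If $p\le i$, put $t=a(w)-r\le i$. Summing (7) over $A\setminus Q$ gives $m\le1+i(p-1)+t$. Since $E\ge t+1$, (3) and (6) give
$$2\nu\ge(i+1)(i-p)+2i-t-1>0.$$

Suppose now that $\theta<0$, that is, $2\nu\le n-2r$. Since $\nu\ge1$, we have $n\ge2r+2$. With $q=r+1-j$, this says $p\ge q$.

The inequality $2e(G)\ge(r+j)n$ gives $qn\ge r^2+3r$. So $q\ge1$, and substituting $n=p+r+j+1$ yields
$$q(p-1)\ge(j+2)(j-1).\tag{9}$$
As $p\ge q$ and $j\ge2$, this forces $p\ge j+1$. So (8) applies, and by (4) and (6),
$$\theta\ge r-2+j^2+p(i-2)-(2m-E).\tag{10}$$

*Case 3a: $b\ge1$.* Since $j,p\ge i+1$, (8) and (10) give $\theta\ge r+i-3>0$, a contradiction.

*Case 3b: $b=0$ and $i=j\ge3$.* Put $g=p-j-1\ge0$. Then (8) and (10) give
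$$\theta\ge q-4+g(j-2)\ge q+g-4.$$
So $q+g\le3$. But then $q(p-1)=q(j+g)\le3j<(j+2)(j-1)$, contradicting (9).

*Case 3c: $b=0$ and $i=j=2$.* We may assume that every vertex of minimum degree falls under this case. Here (10) reads $\theta\ge r+2-2m+E$. So $1\le E\le2m-6$, and with Lemma 6 we get $4\le m\le6$.

Suppose $m=4$. Then $E\le2$, so by Lemma 6 there is no bad vertex. Hence every $(r+1)$-subset of $A$ has at least two nonedges. In particular, a vertex $y$ of Type III is complete to $S_y$. So every $S_y$, of any type, lies in the neighbourhood of a heavy vertex.

The sets $S_y$ cover $A$, and $E_1\le2$. It follows that there are exactly two heavy vertices, and that the neighbourhood of each in $A$ is an $r$-set of the form $S_y$. Light vertices have cliques as their neighbourhoods in $A$. So at most two of the four nonedges of $A$ have a common neighbour in $Y$.

Choose a nonedge $vv'$ of $A$ with no common neighbour in $Y$, and a witness $T$ for it. Each vertex of $T\cap Y$ misses $x$ and at least one of $v,v'$. So $|T\cap Y|\le2$, and $x\notin T$ unless $T\cap Y=\emptyset$. There are three possibilities.

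* If $T\cap Y=\emptyset$, then $T=N[x]$ and $m\le3$.
* If $|T\cap Y|=1$, then $A\subseteq T$ and $m\le2$.
* If $|T\cap Y|=2$, then $T\cap A$ is an $(r+1)$-set with only one nonedge.

Each is a contradiction.

So every vertex of minimum degree has at least five nonedges in its neighbourhood, and at most three of them meet any one vertex. Its neighbourhood therefore contains no $(r+1)$-set with at most one nonedge.

It follows that a vertex $y$ of Type II has $d(y)>\delta$, since $S_y\cup\{w_y\}\subseteq N(y)$. It also follows that a vertex $y$ of Type III is complete to $S_y$. In either case $y$ contributes at least $2$ to $E$.

If Type I does not occur, then $E\ge2p$ and $\theta\ge r+2p-10$. As $p\ge3$, this forces $r=p=3$ and $\theta=-1$. But then $n=9$, so $\theta=2\nu-4$ is even, a contradiction.

If Type I occurs, then $\varepsilon=0$. Lemma 6 gives $m=5$, $h\ge1$ and $E_1\ge4$. It also gives a vertex of Type II, so $E_2\ge1$. Then $E\ge5>2m-6$, a contradiction. ∎

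**Proof of Theorem 1.** Propositions 5 and 7 give $\nu\ge\max\{1,\lfloor n/2\rfloor-r\}$, which matches Section 3.1.

For $n\ge2r+2$, an extremal graph has $2\nu\le n-2r$. So it has $\delta=r$ by Proposition 7, and it is on the list by Proposition 5. Conversely, the listed graphs are saturated, by Section 3.1 and Lemma 4, and they have the stated number of edges. ∎

## 4. Proof of Theorem 2

Theorem 2 follows from a stability statement that is uniform in $k$.

**Theorem 8.** *For every $s\ge1$ there is a constant $\gamma_s$ with the following property. If $k\ge5$ and $G$ is a $(K_s\vee C_k)$-saturated graph on $n\ge s+k$ vertices with fewer than $s$ universal vertices, then*
$$e(G)\ge\Big(s+\frac32\Big)n-\gamma_sn^{2/3}.$$

For $s=1$ and $k\ge6$, the bound in [11] has leading coefficient $\frac52-\frac3{2k-2}$. As in [11], we exploit a non-neighbour of an almost universal vertex. Setting aside the vertices of large degree is a standard device; see [1].

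*Proof.* Let $H=K_s\vee C_k$. All implied constants depend only on $s$. We may assume $e(G)<(s+\frac32)n$, so some vertex $x$ has degree at most $2s+2$. Put
$$T=N[x]\cup\{v:d(v)>n^{1/3}\},\qquad U=V(G)\setminus T,\qquad M=1+n^{2/3}.$$
Then $|T|=O(n^{2/3})$, and every ball of radius two in $G[U]$ has at most $M$ vertices.

**Step 1: finding $s$ almost universal vertices.** By (P2), each $y\in U$ has at least $s$ neighbours in $N(x)$.

Let $X_0$ be the set of $y\in U$ with $d(y)=s+1$ and $N(y)\subseteq T$. By (P3),
$$|X_0|\le\binom{2s+2}s|T|=O(n^{2/3}).$$
For an $s$-set $S\subseteq N(x)$, let $X_S=\{y\in U:N(y)\cap T=S\}$. In the bound
$$e(G)\ge\sum_{y\in U}\Big(|N(y)\cap T|+\tfrac12|N(y)\cap U|\Big),$$
every vertex outside $X_0$ and the sets $X_S$ contributes at least $s+\frac32$. So we are done unless $|X_S|>M$ for some $S$. Fix such an $S$.

For each $v\in U$, some $y\in X_S$ lies outside the ball of radius two about $v$ in $G[U]$. Then $v$ and $y$ are nonadjacent, and all their common neighbours lie in $S$. By (P2), $S$ is a clique and $v$ is complete to $S$.

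Since $G$ has fewer than $s$ universal vertices, some $a\in S$ has a non-neighbour $z$. Necessarily $z\in T\setminus S$.

**Step 2: assigning one more edge to each vertex of $U$.** Call $c\in U$ a *root* if it has a neighbour in $T\setminus S$. Assign to $c$ one edge from $c$ to $T\setminus S$, choosing $cz$ whenever that is an edge.

If $y\in U$ is not a root, then $yz\notin E(G)$. Fix a copy $H_y$ of $H$ in $G+yz$. In $H_y$, the vertices $y$ and $z$ have at least $s$ common neighbours, and $a$ is not among them. So one of them, say $c$, lies outside $S$. As $y$ is not a root, $c\in U$. Thus $c$ is a root whose assigned edge is $cz$. Call $y$ a *child* of $c$, and assign the edge $yc$ to $y$.

The $|U|$ assigned edges are distinct. Call an edge *spare* if it meets $U$, avoids $S$, and is not assigned. A spare edge inside $U$ gives weight $1$ to each end. Any other spare edge gives weight $2$ to its end in $U$. If $\omega(v)$ is the total weight of $v$, then
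$$e(G)\ge(s+1)|U|+\frac12\sum_{v\in U}\omega(v).\tag{11}$$

A *family* is a root together with its children. It is *deficient* if its total weight is less than its size.

A child $y$ has $\omega(y)=d(y)-s-1$. Call it a *leaf* if $\omega(y)=0$. A leaf with root $c$ has neighbourhood $S\cup\{c\}$, so by (P3) each family has at most one leaf. Hence the weight of any family is at least its size minus two. By (11), it suffices to show that only $O(n^{2/3})$ families are deficient.

**Step 3: counting deficient families.** A childless root of weight zero belongs to $X_0$. So consider a root $c$ with a child $y$. The copy $H_y$ contains the triangle $yzc$.

If $y$ is a hub of $H_y$, then $d(y)\ge s+k-2\ge s+3$, so $\omega(y)\ge2$.

If $y$ is on the rim, then $cz$ is not a rim edge, so it lies in at least $s+1$ triangles of $H_y$. At most $s-1$ of their third vertices lie in $S$. Hence $c$ and $z$ have a common neighbour $c'\notin S\cup\{y\}$. No child is adjacent to $z$ in $G$, so $cc'$ is spare and $\omega(c)\ge1$.

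In either case, the family is not deficient unless it has a leaf.

Now consider a deficient family with root $c$ and leaf $y$. In $H_y$, the vertex $y$ is on the rim and has neighbourhood $S\cup\{c,z\}$. So $\omega(c)\ge1$, and deficiency forces every member other than $y$ to have weight exactly $1$.

Since $a$ and $z$ are nonadjacent, they are the two rim neighbours of $y$. The hubs are therefore $(S\setminus\{a\})\cup\{c\}$. Write the rim as
$$y,\ z,\ v_1,\ \dots,\ v_{k-3},\ a.$$
Each $v_t$ is a neighbour of $c$ outside $S\cup\{z\}$. The edge $cv_1$ is spare, because $v_1$ is adjacent to $z$. As $\omega(c)=1$, the vertices $v_2,\dots,v_{k-3}$ are children of $c$.

If $k\ge6$, then $v_2$ has the three neighbours $c,v_1,v_3$ outside $S$. So $\omega(v_2)\ge2$, a contradiction.

If $k=5$, let $\tilde y$ be any other leaf, with root $\tilde c\ne c$. The vertices $y$ and $\tilde y$ are nonadjacent and have common neighbourhood $S$. By (P2), a copy of $H$ in $G+y\tilde y$ has hub set $S$ and rim $y,c,v,\tilde c,\tilde y$ for some $v\notin S$.

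Since $v$ is adjacent to $a$, we have $v\neq z$. If $v\in T$, then $cv$ is spare and $\omega(c)\ge2$, which is false. Hence $v\in U$, and $\tilde c$ is within distance two of $c$ in $G[U]$. So, if a deficient family with a leaf exists, at most $M$ families have a leaf.

In all cases at most $|X_0|+M=O(n^{2/3})$ families are deficient. ∎

**Proof of Theorem 2.** Let $n\ge\max\{n_0(s),2k^2\}$ with $n_0(s)$ large. We claim that $\operatorname{sat}(n-s,C_k)\le1.45n$. For $k=5$ and $k=6$ this follows from [3] and [8]. For $k\ge7$ we have $n-s\ge2k-5$, and [6] gives
$$\operatorname{sat}(n-s,C_k)\le\Big(1+\frac1{k-4}+\frac{(k-4)^2}{4k^2}\Big)n.$$
The last two terms in the bracket sum to at most $\frac13+\frac1{16}$ for $k\in\{7,8\}$, and to at most $\frac15+\frac14$ for $k\ge9$. This proves the claim.

By (1), an extremal graph has at most $(s+1.45)n$ edges. If $n_0(s)>(20\gamma_s)^3$, Theorem 8 shows that it has at least $s$ universal vertices. So it has the form $K_s\vee F$, and Lemma 4 gives both the equality in (1) and the description of the extremal graphs. The value for $W_5$ follows from [3]. ∎
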